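# Parking quasi-ribbons are formulas: a short proof of the triduplicial freeness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novelli and Thibon proved that parking quasi-ribbons form a basis of the free triduplicial algebra on one generator, whose graded dimensions are the little Schröder numbers. We give a direct proof. A quasi-ribbon $w$ is a bracketed formula in which $i-w_i$ brackets are open at the $i$-th variable, and the universal morphism evaluates this formula. We also give a short independent proof of their theorem on super-Narayana polynomials.

## 1. The theorem and earlier work

A *triduplicial algebra* is a vector space with three bilinear operations $\prec,\succ,\circ$ such that

$$(a*b)*'c=a*(b*'c)\qquad\text{for } *,*'\in\{\succ,\circ\},\tag{A}$$

$$(a*b)\prec c=a*(b\prec c)\qquad\text{for } *\in\{\prec,\succ,\circ\}.\tag{B}$$

These are the seven axioms of [NT, §2.7], regrouped.

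A *parking quasi-ribbon* of length $n\ge1$ is a word $w_1\le\dots\le w_n$ of positive integers with $w_i\le i$, in which each strict ascent may carry a bar. An example is $11{\mid}3344$. Write $v+k$ for $v$ with $k$ added to every letter. For $u$ of length $n$, define three shifted concatenations:

$$u\succ v=u\,(v+n),\qquad u\circ v=u\mid(v+n),\qquad u\prec v=u\,(v+u_n-1).\tag{1}$$

**Theorem 1** (Novelli–Thibon [NT, §2.7]). *With the operations (1), the vector space with basis the parking quasi-ribbons is the free triduplicial algebra on the generator $1$. Its dimension in degree $n$ is the little Schröder number $s_n$, where*

$$1+\sum_{n\ge1}s_nz^n=\frac{1+z-\sqrt{1-6z+z^2}}{4z}=1+z+3z^2+11z^3+\cdots.\tag{2}$$

This is the operadic interpretation of their algebra $\mathbf{SQSym}$, whose basis is indexed by quasi-ribbons.

**Earlier work.** The simplest previous proof I know is the original one, which matches two bounds on dimensions.

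- The lower bound needs the axioms for (1) and generation by $1$, both left to the reader. It also needs the enumeration of quasi-ribbons, quoted from [NT07].
- The upper bound orients the axioms as seven rewriting rules on trees and implicitly uses their termination. It then classifies and counts the irreducible trees.

Menous, Novelli and Thibon [MNT] later transported the structure to Schröder trees by a recursive bijection. Mansuy [Ma] proved that the operad is Koszul, in a note I have not been able to consult.

For duplicial algebras, which have no operation $\circ$, Loday [Lo] verified the universal property on binary trees and Foissy [Fo, Proposition 16] did so on planar forests. Step 2 below adapts Foissy's argument. The numbers $i-w_i$ are the classical area sequence of a Dyck path, and Giraudo [Gi] uses such words to realize Catalan operads.

**What is new.** The contribution is the proof. A three-row, nonrecursive dictionary turns quasi-ribbons into formulas. It turns $\succ$ and $\circ$ into concatenations, and $\prec$ into substitution at the last variable. The axioms, generation and freeness can then be read off. There is no rewriting system, no classification of irreducible trees and no comparison of dimensions. The proof quotes no other result, and the enumeration of quasi-ribbons is one of its conclusions.

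## 2. Proof of Theorem 1

A *formula* is a string of one or more *terms*, separated by signs $\succ$ or $\circ$. A term is either $x$ or $x[e]$, where $e$ is a shorter formula. Think of $x[e]$ as $x\prec(e)$.

Equivalently, a formula is a string with balanced brackets that starts with $x$, has only closing brackets after its last $x$, and has one of the separators in the table below between consecutive $x$'s. Indeed, cutting such a string at the signs outside all brackets leaves pieces $x$ or $x[e]$, with $e$ a string of the same kind. This also shows that a formula determines its terms.

### Step 1. Formulas are quasi-ribbons

Take a formula with $n$ occurrences of $x$. Let $d_i$ be the *depth* of the $i$-th one, that is, the number of brackets open there. Put

$$w_i=i-d_i,$$

and write a bar for each $\circ$. Then $w_1=1$, and the separators translate as follows.

| Separator after the $i$-th $x$ | $w_{i+1}-w_i$ | Bar |
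|---|---|---|
| one opening bracket | $0$ | no |
| $r\ge0$ closing brackets, then $\succ$ | $r+1$ | no |
| $r\ge0$ closing brackets, then $\circ$ | $r+1$ | yes |

Every step allowed in a quasi-ribbon occurs exactly once in the table. The brackets balance exactly when all $d_i\ge0$, that is, $w_i\le i$, and the string ends with $d_n$ closing brackets. So we have a bijection from formulas to parking quasi-ribbons. For example,

$$x[x]\circ x[x\succ x[x]]\quad\longleftrightarrow\quad 11{\mid}3344.$$

Define three operations on formulas:

- $e\succ f$ and $e\circ f$ are obtained by writing $e$, then the sign, then $f$;
- $e\prec f$ is obtained by replacing the last $x$ of $e$ by $x[f]$.

Suppose $e$ has depths $d_1,\dots,d_n$ and labels $w_1,\dots,w_n$. Each operation preserves these and raises the positions of the $x$'s of $f$ by $n$. Their depths are unchanged by $\succ$ and $\circ$, and raised by $d_n+1$ by $\prec$. Their labels therefore rise by $n$ in the first two cases, and by $n-d_n-1=w_n-1$ in the third. These are the operations (1).

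### Step 2. Formulas are free

Axiom (A) holds because concatenation is associative. Axiom (B) holds because, for each of the three operations, the last $x$ of $e*f$ is the last $x$ of $f$. Since $x[f]=x\prec f$, the formula $x$, which corresponds to $1$, generates all formulas.

Let $a$ be an element of any triduplicial algebra. Let $\varphi(e)$ be the value of $e$ at $x=a$, reading each $x[f]$ as $(x\prec(f))$. By (A), no other parentheses are needed. Hence $\varphi$ is well defined and respects $\succ$ and $\circ$.

For any parenthesized product $p$ of copies of $a$, repeated use of (B) shows that $p\prec c$ equals $p$ with its last factor $a$ replaced by $(a\prec c)$. Taking $p=\varphi(e)$ and $c=\varphi(f)$ gives

$$\varphi(e)\prec\varphi(f)=\varphi(e\prec f).$$

So $\varphi$ extends linearly to a morphism sending $x$ to $a$. It is the only one, because $x$ generates. This is the universal property.

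### Step 3. Counting

Let $S(z)$ count formulas by their number of $x$'s. Terms are counted by $z(1+S)$. A formula is a term, either alone or followed by one of two signs and a formula. Hence

$$S=z(1+S)(1+2S).$$

Solving this quadratic shows that $1+S$ is the series (2). ∎

**Remark.** Deleting $\circ$ throughout proves that nondecreasing parking functions span the free duplicial algebra, which is the identification of $\mathbf{CQSym}$ in [NT, §2.3].

## 3. The super-Narayana theorem

The other theorem of [NT] is proved there using characters of Hopf algebras of signed parking functions and a specialization formula from an earlier paper. Neither is needed. This section is independent of Section 2.

A *signed parking function* is a word $w_1\cdots w_n$ of nonzero integers with at least $k$ letters of absolute value at most $k$, for every $k\le n$. Let $\operatorname{neg}(w)$ be its number of negative letters. Write $b\rhd c$ if $b>c$ or $b=c<0$, and put

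$$\operatorname{sinv}(w)=\#\{i<j:w_i\rhd w_j\},\qquad \operatorname{smaj}(w)=\sum_{i:\;w_i\rhd w_{i+1}}i.$$

Let $(q)_n=(1-q)\cdots(1-q^n)$, and set

$$H(z)=\sum_{m\ge0}h_mz^m=\prod_{j\ge0}\frac{1+tq^jz}{1-q^jz},\qquad g_n=\frac1{n+1}[z^n]H(z)^{n+1}.$$

In the notation of [NT], this is $g_n\big(\frac{1-x}{1-q}\big)$ at $x=-t$.

**Theorem 2** ([NT, §4.5]). *For $\operatorname{stat}=\operatorname{sinv}$ or $\operatorname{smaj}$,*

$$P_n(t,q):=(q)_n\,g_n=\sum_w t^{\operatorname{neg}(w)}q^{\operatorname{stat}(w)},$$

*where $w$ runs over the signed parking functions of length $n$. In particular, $P_n(t,0)$ counts the nondecreasing ones by their number of minus signs.*

The factor $(q)_n$ is omitted from the statement in the arXiv text of [NT], but its examples include it: $P_2=(1+2q)t^2+(3+3q)t+2+q$. As in those examples, "nondecreasing" means that $w_i\rhd w_{i+1}$ never holds, so negative letters are not repeated.

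The next lemma is a case of a theorem of Foata and Zeilberger [FZ]. We follow their induction on the last letter, arranged so that the sums telescope.

**Lemma.** *Let $M$ be a multiset of $n\ge1$ nonzero integers, with multiplicities $m_c$, and put*

$$\omega(M)=\prod_{c>0}\frac1{(q)_{m_c}}\prod_{c<0}\frac{q^{\binom{m_c}2}}{(q)_{m_c}}.$$

*For either statistic, the sum of $q^{\operatorname{stat}(w)}$ over the arrangements $w$ of $M$ is $(q)_n\,\omega(M)$.*

*Proof.* Let $\alpha_c$ be the number of elements of $M$ greater than $c$. We show by induction on $n$ that the arrangements ending in $c\in M$ contribute

$$(q)_{n-1}\,\omega(M)\,\big(q^{\alpha_c}-q^{\alpha_c+m_c}\big).\tag{3}$$

Summed over $c$, the differences telescope to $1-q^n$, which gives the lemma.

For $n=1$, (3) equals $1$, as required. For $n\ge2$, remove one copy of $c$ from $M$ to get $N$. The elements $b\in N$ with $b\rhd c$ are the $r$ largest ones, where $r=\alpha_c$ if $c>0$ and $r=\alpha_c+m_c-1$ if $c<0$. By the definition of $\omega$, (3) equals $q^r(q)_{n-1}\,\omega(N)$.

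Appending $c$ to an arrangement of $N$ adds $r$ to sinv, which settles that statistic. It adds $n-1$ to smaj if the arrangement ends in some $b\rhd c$, and adds nothing otherwise. Telescoping (3) for $N$ over these two groups of last letters gives

$$(q)_{n-2}\,\omega(N)\big(q^{n-1}(1-q^r)+(q^r-q^{n-1})\big)=q^r(q)_{n-1}\,\omega(N).\qquad∎$$

*Proof of Theorem 2.* Euler's identities [An, Corollary 2.2] state that

$$\prod_{j\ge0}\frac1{1-q^jz}=\sum_{k\ge0}\frac{z^k}{(q)_k},\qquad \prod_{j\ge0}(1+q^jz)=\sum_{k\ge0}\frac{q^{\binom k2}z^k}{(q)_k}.$$

They give

$$h_m=\sum_{k=0}^m\frac{t^kq^{\binom k2}}{(q)_k\,(q)_{m-k}}.$$

Fix a vector $\mu=(\mu_1,\dots,\mu_{n+1})$ of nonnegative integers with sum $n$, and write $h_\mu=\prod_i h_{\mu_i}$. Consider the words with $\mu_i$ letters of absolute value $i$ for each $i$. Summing the lemma over the numbers of negative letters of each absolute value shows that these words have total weight $(q)_nh_\mu$.

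It remains to apply the cycle lemma of Dvoretzky and Motzkin [DM], whose proof we include. Put $\sigma_k=\sum_{i\le k}(\mu_i-1)$, so that $\sigma_{n+1}=-1$. The words above are signed parking functions exactly when $\sigma_1,\dots,\sigma_n\ge0$. Call such a vector $\mu$ *parking*.

For $1\le j\le n+1$, the cyclic rotation of $\mu$ starting after position $j$ is parking exactly when $\sigma_k\ge\sigma_j$ for $k>j$ and $\sigma_k-1\ge\sigma_j$ for $1\le k<j$. Exactly one $j$ qualifies, namely the first position at which $\sigma_1,\dots,\sigma_{n+1}$ is minimal. Rotation preserves $h_\mu$, so

$$\sum_{\mu\text{ parking}}h_\mu=\frac1{n+1}\sum_{\mu}h_\mu=g_n.$$

Multiplying by $(q)_n$ proves the identity. Setting $q=0$ gives the last assertion. ∎

For inversions at $t=0$, see also [CEH].
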